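\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\sectionfont{\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\title{The semi-degree threshold for powers of Hamilton cycles\\ in oriented graphs, up to a factor of two in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
\noindent The oriented version of the P\'osa--Seymour problem asks which minimum semi-degree forces the $k$th power of a Hamilton cycle in an $n$-vertex oriented graph. Write the asymptotic threshold as $(1/2-\gamma_k)n$. DeBiasio, Han, Lo, Molla, Piga and Treglown proved that $10^{-6000k}\le\gamma_k\le4\cdot2^{-k/5}$. We prove that
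\[
4^{-k-o(k)}\le\gamma_k\le2^{-k+o(k)}.
\]
Our sufficient condition holds for all $n$. In particular, every regular tournament on $n$ vertices contains the $k$th power of a Hamilton cycle for $k=(1/2-o(1))\log_2n$, which is best possible up to a factor of $2+o(1)$. More generally, minimum semi-degree $(1/4+\varepsilon)n$ suffices in every oriented graph of minimum total degree at least $(1-\varepsilon^{k+o(k)})n$. This contains the Bollob\'as--H\"aggkvist theorem on tournaments as a special case.
\end{abstract}

\section{Introduction}

Degree conditions for Hamilton cycles go back to Dirac \cite{Dirac}, who proved that minimum degree $n/2$ suffices in a graph on $n\ge3$ vertices. The \emph{$k$th power} of a cycle joins each vertex to the $k$ vertices that follow it. P\'osa (for $k=2$) and Seymour conjectured that minimum degree $kn/(k+1)$ forces the $k$th power of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for large $n$.

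\smallskip

In a digraph, all arcs of the $k$th power are required to point forwards along the cycle. Let $\delta^0(D)$ denote the smallest in- or outdegree of a digraph $D$, and let $\delta(D)$ denote its smallest total degree. DeBiasio, Han, Lo, Molla, Piga and Treglown \cite{DHLMPT} showed that $\delta(D)\ge(8/5+o(1))n$ forces the square of a Hamilton cycle, and Wang, Wei and Yan \cite{WWY} found the exact threshold. Both papers also discuss the problem for \emph{oriented graphs}, that is, digraphs with no cycle of length two. This is the problem we study.

\smallskip

Let $\gamma_k$ be the supremum of all $\gamma$ such that every sufficiently large $n$-vertex oriented graph $D$ with $\delta^0(D)\ge(1/2-\gamma)n$ contains the $k$th power of a Hamilton cycle. Keevash, K\"uhn and Osthus \cite{KKO} determined the exact threshold for $k=1$, where $\gamma_1=1/8$. Treglown \cite{Treglown} raised the case $k=2$, and the best construction known gives $\gamma_2\le1/22$ \cite{DHLMPT,WWY}. For $k\ge2$, even the positivity of $\gamma_k$ was open until the following result.

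\begin{theorem}[\cite{DHLMPT}]\label{thm:old}
We have $\gamma_k\ge10^{-6000k}$ for every $k\ge2$, and $\gamma_k\le4\cdot2^{-k/5}$ for every $k\ge15$.
\end{theorem}

The two exponents in Theorem~\ref{thm:old} differ by a factor of about $10^5$. We reduce this factor to $2$, and we remove the assumption that $n$ is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge2$ and all $n$, every $n$-vertex oriented graph $D$ with
\[
\delta^0(D)\ge\Bigl(\frac12-4^{-k}e^{-Ck^{3/4}\ln^2k}\Bigr)n
\]
contains the $k$th power of a Hamilton cycle.
\end{theorem}

\begin{proposition}\label{prop:lower}
For every sufficiently large $k$ and every $n\ge4^k$, there is an $n$-vertex oriented graph $D$ with
\[
\delta^0(D)\ge\Bigl(\frac12-2^{-k+7\sqrt k\ln k}\Bigr)n
\]
that does not contain the $k$th power of any directed cycle.
\end{proposition}

The construction in \cite{DHLMPT} avoids the transitive tournament on $k+1$ vertices. Any construction of that kind is limited by what is known about the largest tournament with this property, whose order lies between $2^{k/2+o(k)}$ and $2^k$ \cite{EM}. Proposition~\ref{prop:lower} avoids this Ramsey problem and attains the exponent of its upper bound.

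\smallskip

A closely related line of work concerns tournaments. Bollob\'as and H\"aggkvist \cite{BH} proved that a tournament with $\delta^0\ge(1/4+\varepsilon)n$ contains the $k$th power of a Hamilton cycle when $n$ is large in terms of $k$ and $\varepsilon$. The constant $1/4$ is optimal. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} showed that $n\ge(3/(2\varepsilon))^{1000k}$ is enough, and they obtained a much better dependence on $\varepsilon$ when $k$ is fixed. We deduce Theorem~\ref{thm:main} from a statement that covers both settings.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all $k\ge2$, all $0<\varepsilon\le1/4$ and all $n$. If $D$ is an $n$-vertex oriented graph with
\[
\delta^0(D)\ge\Bigl(\frac14+\varepsilon\Bigr)n
\qquad\text{and}\qquad
\delta(D)\ge\Bigl(1-\varepsilon^ke^{-Ck^{3/4}\ln^2(k/\varepsilon)}\Bigr)n,
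\]
then $D$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

A tournament has $\delta(D)=n-1$. Hence, for fixed $\varepsilon$, the Bollob\'as--H\"aggkvist theorem holds as soon as $n\ge\varepsilon^{-k-o(k)}$. For regular tournaments we obtain the following.

\begin{corollary}\label{cor:regular}
For odd $n$, let $k(n)$ be the largest $k$ such that every regular tournament on $n$ vertices contains the $k$th power of a Hamilton cycle. Then
\[
(1/2-o(1))\log_2n\le k(n)\le(1+o(1))\log_2n.
\]
\end{corollary}

We do not determine the base of the exponential, which remains between $2$ and $4$. Our constants are also too weak to approach the value of $\gamma_2$.

\smallskip

\noindent\textbf{Organization.} Section~\ref{sec:prep} fixes notation, proves Proposition~\ref{prop:lower} and describes the proof of Theorem~\ref{thm:general}. Section~\ref{sec:book} proves our main tool, the book lemma. Section~\ref{sec:lemmas} derives the connecting, absorbing, covering and closing lemmas from it. Section~\ref{sec:completion} completes the proofs, and Section~\ref{sec:remarks} discusses the remaining gap.

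\section{Preparations for Theorem \ref{thm:general}}\label{sec:prep}

\subsection{Notation}

Let $D$ be an oriented graph. We write $u\to v$ if $uv$ is an arc, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods of $v$. For $X,Y\subseteq V(D)$, let $e(X,Y)$ be the number of arcs from $X$ to $Y$. If both sets are nonempty, put $d(X,Y):=e(X,Y)/(|X||Y|)$. We write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. A set is \emph{transitive} if it induces a transitive tournament, and we always list its vertices so that all arcs point forwards. Every vertex is regarded as non-adjacent to itself.

\smallskip

A sequence $v_1,\ldots,v_\ell$ is a \emph{$k$-walk} if $v_i\to v_j$ whenever $0<j-i\le k$. It is a \emph{$k$-path} if its terms are distinct. A \emph{$k$-cycle} is the $k$th power of a directed cycle.

\smallskip

We often use the following form of averaging, where $a\ge\eta>0$:
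\begin{equation}\label{eq:avg}
\begin{gathered}
\text{if $d(X,Y)\ge a$, then at least $\eta|X|$ vertices of $X$}\\
\text{have at least $(a-\eta)|Y|$ out-neighbors in $Y$.}
\end{gathered}
\end{equation}
Indeed, otherwise $d(X,Y)<\eta+(a-\eta)$. The \emph{reverse} of a statement is obtained by applying it to $D$ with all arcs reversed. Our hypotheses on $D$ are invariant under this operation.

\subsection{Proof of Proposition \ref{prop:lower}}

Dragani\'c et al.\ \cite{Paths} used a random tournament on $2^{k-1}$ vertices to avoid long $k$-paths. We wish to blow up such a tournament, so we need two further properties: it must be regular, and it must have no long $k$-walk. We begin with an estimate for random regular tournaments, based on a standard balancing argument.

\begin{lemma}\label{lem:prob}
Let $t$ be odd, and let $T$ be a uniformly random regular tournament on $\{1,\ldots,t\}$. If $H$ is an oriented graph with $e$ arcs on $m$ of these vertices, then $\mathbb P(H\subseteq T)\le(m+1)^{m+1}2^{-e}$.
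\end{lemma}

\begin{proof}
Let $G$ be a graph in which two vertices $u,v$ have the same neighbors outside $\{u,v\}$. Consider the number of orientations of $G$ with prescribed outdegrees $(a_w)_{w\in V(G)}$, where $a_u\ge a_v+2$. We claim that this number does not decrease when $(a_u,a_v)$ is replaced by $(a_u-1,a_v+1)$.

Given an orientation, call a $u$--$v$ path of length one or two \emph{free} if it is directed from $u$ to $v$ or from $v$ to $u$. Group the orientations according to the set of free paths and the directions of all other edges. Within a group, the outdegrees outside $\{u,v\}$ are constant, and so is $d^+(u)+d^+(v)$. If there are $c$ free paths and $j$ of them start at $u$, then $d^+(u)-d^+(v)=2j-c$. The claim follows because $\binom cj\le\binom c{j-1}$ whenever $2j-c\ge2$.

Choose $S\supseteq V(H)$ of odd size $s\le m+1$. For an integer vector $\mathbf a=(a_v)_{v\in S}$ with sum $\binom s2$, let $f(\mathbf a)$ count the tournaments on $S$ with outdegrees $\mathbf a$. Let $g(\mathbf a)$ count the orientations of the remaining edges of $K_t$ in which each $v\in S$ has outdegree $(t-1)/2-a_v$ and every other vertex has outdegree $(t-1)/2$. By repeated use of the claim, both $f$ and $g$ are maximized at the constant vector $\mathbf a^*$. In particular, $f(\mathbf a^*)\ge2^{\binom s2}s^{-s}$. There are at least $f(\mathbf a^*)g(\mathbf a^*)$ regular tournaments, and at most $2^{\binom s2-e}g(\mathbf a^*)$ of them contain $H$. The lemma follows.
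\end{proof}

\begin{lemma}\label{lem:nowalk}
Let $k$ be sufficiently large, and let $t\le2^{k-6\sqrt k\ln k}$ be odd. Then some regular tournament on $t$ vertices has no $k$-walk with $(\lceil\sqrt k\rceil+1)k$ terms.
\end{lemma}

\begin{proof}
Put $c:=\lceil\sqrt k\rceil$ and $\ell:=(c+1)k$. Suppose that $v_1,\ldots,v_\ell$ is a $k$-walk. For $0\le j\le c$, let $m_j$ be the number of distinct vertices among $v_{jk+1},\ldots,v_\ell$. Since $m_0\le(c+1)k$ and $m_c=k$, some $j<c$ satisfies
\[
\frac{m_{j+1}}{m_j}\ge(c+1)^{-1/c}\ge1-\frac{\ln k}{\sqrt k}.
\]
The walk $v_{jk+1},\ldots,v_\ell$ has $m:=m_j\ge k$ distinct vertices. Each vertex occurring after its first $k$ terms receives $k$ distinct arcs of this walk. So the walk uses at least $km_{j+1}\ge m(k-\sqrt k\ln k)$ distinct arcs.

There are at most $t^m\ell^{\ell+1}$ sequences with at most $\ell$ terms and exactly $m$ distinct vertices. By Lemma~\ref{lem:prob}, the probability that a random regular tournament contains a walk of the kind just found is at most
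\[
\sum_{m=k}^{\ell}t^m(\ell+1)^{2\ell+2}\,2^{-m(k-\sqrt k\ln k)}
\le(\ell+1)^{2\ell+3}\,2^{-5k^{3/2}\ln k}.
\]
The logarithm of the right-hand side is $(3-5\ln2+o(1))k^{3/2}\ln k$, which is negative.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Choose an odd $t$ with $2^{k-7\sqrt k\ln k}\le t\le2^{k-6\sqrt k\ln k}$, and let $T$ be given by Lemma~\ref{lem:nowalk}. Obtain an $n$-vertex oriented graph $D$ by blowing up each vertex of $T$ to an independent set of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$. Since $n\ge t^2$,
\[
\delta^0(D)\ge\frac{t-1}2\Bigl\lfloor\frac nt\Bigr\rfloor\ge\Bigl(\frac12-\frac1t\Bigr)n.
\]
A $k$-cycle in $D$ would give arbitrarily long $k$-walks in $T$, so $D$ has none.
\end{proof}

\subsection{Overview of the proof of Theorem \ref{thm:general}}\label{subsec:overview}

Fix $k$, $\varepsilon$ and $D$ as in Theorem~\ref{thm:general}, and write $V:=V(D)$. Define
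\begin{gather*}
\eta:=\frac1{\lceil1000k/\varepsilon\rceil},\qquad
\lambda:=\ln(1/\eta),\qquad
r_0:=\lceil1000k^{3/4}\lambda\rceil,\qquad
M:=\eta^{-2r_0},\\
q:=2\varepsilon-6\eta,\qquad
p:=q-4\eta,\qquad
\Delta:=\varepsilon^kM^{-5}n,\qquad
N:=\lceil2^kM^3\Delta\rceil.
\end{gather*}
We have $\ln M=O(k^{3/4}\ln^2(k/\varepsilon))$. So, for a suitable absolute constant $C$, \emph{every vertex of $D$ is non-adjacent to at most $\Delta$ vertices}. In particular, $\Delta\ge1$. The definitions give
\begin{equation}\label{eq:sizes}
M\ge\eta^{-100},\qquad n\ge4^kM^5\Delta,\qquad \Delta\le N\le n/M.
\end{equation}
Moreover, $p\ge\eta$ and $p^k\ge(2\varepsilon)^k(1-5k\eta/\varepsilon)\ge(2\varepsilon)^k/2$. Therefore
\begin{equation}\label{eq:key}
\eta p^{k+2}n\ge2^kM^4\Delta,
\qquad\text{and hence}\qquad
p^kn/M\ge N.
\end{equation}
These parameters remain fixed until Theorem~\ref{thm:general} is proved.

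\smallskip

We follow the connecting--absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, which is also used in \cite{DHLMPT}. The common neighborhood of $k$ vertices may be an exponentially small part of $V$, so we cannot protect the ends of many paths at once. Instead we grow a single $k$-path, $k$ vertices at a time. The argument has three parts.

\smallskip

\noindent\textbf{(S1) Adding $k$ vertices.} Suppose that $d(A,B)$ is slightly larger than $p$. The book lemma finds a transitive $k$-set in $A$ with at least $p^k|B|$ common out-neighbors in $B$, provided that $|A|$ is slightly larger than $2^k\Delta$. The step can be repeated when $p^kn$ is somewhat larger than $2^k\Delta$. This explains the factor $\varepsilon^k\approx(p/2)^k$.

\smallskip

\noindent\textbf{(S2) Covering and absorbing.} We set aside a random reservoir. We then steer the path so that it covers almost all vertices and has a place where each remaining vertex can be inserted.

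\smallskip

\noindent\textbf{(S3) Closing the cycle.} If we closed the path in one step, the last $k$ vertices would be constrained from both sides, at the cost of another factor $p^k$. The closing lemma spreads this cost over $k$ different sets, each of which loses only a factor $p^2$.

\section{The book lemma}\label{sec:book}

The next lemma is inspired by the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}, and by its analysis through high powers of the excess density due to Gupta, Ndiaye, Norin and Wei \cite{GNNW}. As in those papers, the density is maintained by a convexity inequality for codegrees. For the closing lemma we must always pass to the \emph{in}-neighborhood of the chosen vertex, while losing only a factor close to $2$. We achieve this by letting the power vary from step to step.

\begin{lemma}[Book lemma]\label{lem:book}
Let $0\le s\le k$ and $a\ge\eta$. Let $A,B\subseteq V$ be disjoint nonempty sets with $d(A,B)\ge a+\eta$ and $|A|\ge2^sM^2\Delta$. Then there are a transitive $s$-set $X\subseteq A$ and sets $A'\subseteq A\setminus X$ and $B'\subseteq B$ such that $A'\Rightarrow X\Rightarrow B'$ and
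\[
|A'|\ge2^{-s}|A|/M,\qquad|B'|\ge a^s|B|,\qquad d(A',B')\ge a.
\]
\end{lemma}

\begin{proof}
Put $\theta:=k^{-1/4}/8$, and write $y_+:=\max\{y,0\}$. For $P\subseteq A$, nonempty $Q\subseteq B$ and an integer $r\ge1$, define
\[
\Psi_r(P,Q):=\sum_{u\in P}\Bigl(\frac{|N^+(u)\cap Q|}{|Q|}-a\Bigr)_+^{r},
\qquad
\Phi(P,Q):=\max_{r\ge1}\,e^{-\theta^2(r-r_0)^2}\,\Psi_r(P,Q).
\]
Since $\Psi_r$ is non-increasing in $r$, the maximum is attained at some $r\le r_0$.

\begin{claim}\label{cl:step}
If $\Phi(P,Q)\ge2^{-s}|A|/M$, then there is $x\in P$ such that $P_x:=N^-(x)\cap P$ and $Q_x:=N^+(x)\cap Q$ satisfy
\[
|Q_x|\ge a|Q|\qquad\text{and}\qquad\Phi(P_x,Q_x)\ge(1/2-2\theta)\,\Phi(P,Q).
\]
\end{claim}

\begin{proof}\renewcommand*{\qedsymbol}{$\blacksquare$}
Write $\Psi_j:=\Psi_j(P,Q)$, and let $r\le r_0$ attain the maximum in $\Phi(P,Q)$. By the choice of $r_0$,
\[
\theta^2(r_0-1)^2\ge\frac{r_0^2}{256\sqrt k}>3r_0k^{1/4}\lambda\ge2r_0\lambda+k\ge\ln(2^sM).
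\]
As $\Psi_1\le|A|$, the hypothesis of the claim shows that $r\ne1$. Comparing the terms for $r-1$ and $r+1$ with the term for $r$ gives
\begin{equation}\label{eq:moments}
\Psi_{r-1}\Psi_{r+1}\le e^{2\theta^2}\Psi_r^2\le(1+4\theta^2)\Psi_r^2.
\end{equation}

For $u,x\in P$, set
\[
d_u:=\frac{|Q_u|}{|Q|},\qquad
\xi_u:=(d_u-a)_+,\qquad
w_u:=\xi_u^{r-1},\qquad
c_{ux}:=\frac{|Q_u\cap Q_x|}{|Q|}-d_ud_x.
\]
The matrix $(c_{ux})$ is the covariance matrix of the indicator functions of the sets $Q_u$, so it is symmetric and positive semidefinite. If $w_x>0$, then $d_x=a+\xi_x$, and a vertex $u$ sends arcs to a proportion $d_u+c_{ux}/d_x$ of $Q_x$. The convex function $y\mapsto(y-a)_+^r$ lies above its tangent at $d_u$. Hence
\[
\Psi_r(P_x,Q_x)\ge\sum_{u\in P_x}w_u\Bigl(\xi_u+\frac{rc_{ux}}{d_x}\Bigr).
\]
Put $g_{ux}:=a\min\{\xi_u,\xi_x\}+\xi_u\xi_x$. This is symmetric in $u$ and $x$, and $g_{ux}\le\xi_ud_x\le1$. Multiplying by $w_xd_x$ and summing, we obtain
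\[
\sum_{x:\,w_x>0}w_xd_x\Psi_r(P_x,Q_x)\ge\sum_{u,x\in P:\ u\to x}w_uw_x(g_{ux}+rc_{ux}).
\]
The summand on the right is symmetric and is at most $(r+1)w_u$. Each adjacent pair contributes exactly once, and each $u$ is non-adjacent to at most $\Delta$ vertices. Since $\sum_{u,x}w_uw_xc_{ux}\ge0$ and $\sum_uw_u=\Psi_{r-1}$, it follows that
\begin{equation}\label{eq:sym}
\sum_{x:\,w_x>0}w_xd_x\Psi_r(P_x,Q_x)\ge\frac12\sum_{u,x\in P}w_uw_xg_{ux}-r_0\Delta\Psi_{r-1}.
\end{equation}

Let $\xi$ be the value of $\xi_u$ at a random vertex $u$ chosen with probability $w_u/\Psi_{r-1}$, and let $\xi'$ be an independent copy. Their mean is $\mu:=\Psi_r/\Psi_{r-1}$, and \eqref{eq:moments} says that their variance is at most $4\theta^2\mu^2$. Thus
\[
\mathbb E\min\{\xi,\xi'\}=\mu-\tfrac12\mathbb E|\xi-\xi'|\ge(1-2\theta)\mu.
\]
Consequently,
\[
\sum_{u,x\in P}w_uw_xg_{ux}\ge(1-2\theta)\mu(a+\mu)\Psi_{r-1}^2,
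\qquad\text{while}\qquad
\sum_{x\in P}w_xd_x=(a+\mu)\Psi_{r-1}.
\]
By \eqref{eq:sym} and $a\ge\eta$, some $x$ with $w_x>0$ therefore satisfies
\[
\Psi_r(P_x,Q_x)\ge(1/2-\theta)\Psi_r-r_0\Delta/\eta.
\]
Finally, $\Psi_r\ge\Phi(P,Q)\ge M\Delta$ and $M\ge r_0^2/\eta\ge r_0/(\theta\eta)$. So $\Psi_r(P_x,Q_x)\ge(1/2-2\theta)\Psi_r$, which gives the required bound on $\Phi(P_x,Q_x)$. Since $w_x>0$, we also have $|Q_x|\ge a|Q|$.
\end{proof}

By Jensen's inequality, $\Phi(A,B)\ge\Psi_{r_0}(A,B)\ge\eta^{r_0}|A|$. For $0\le i\le s$ we have
\[
(1/2-2\theta)^i\eta^{r_0}\ge2^{-i}e^{-k^{3/4}}\eta^{r_0}\ge2^{-s}/M.
\]
We may thus apply Claim~\ref{cl:step} $s$ times, starting with $(A,B)$ and each time replacing $(P,Q)$ by $(P_x,Q_x)$. Let $X$ be the set of chosen vertices, and let $(P,B')$ be the final pair. Each chosen vertex is an in-neighbor of all earlier ones, so $X$ is transitive. Moreover, $P\Rightarrow X\Rightarrow B'$ and $|B'|\ge a^s|B|$. Let $A'$ consist of the vertices of $P$ with more than $a|B'|$ out-neighbors in $B'$. Then $|A'|\ge\Phi(P,B')\ge2^{-s}|A|/M$ and $d(A',B')\ge a$.
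\end{proof}

\section{Connecting, absorbing, covering and closing}\label{sec:lemmas}

\subsection{The reservoir and the routing lemma}

Choose a uniformly random set $\cR\subseteq V$ of size $\lceil\eta^5n\rceil$. By Hoeffding's inequality \cite{Hoeffding}, for any fixed $X\subseteq V$ we have $|X\cap\cR|<(|X|/n-\eta)|\cR|$ with probability at most $e^{-2\eta^2|\cR|}$. By \eqref{eq:sizes}, $2ne^{-2\eta^7n}\le2ne^{-2\sqrt n}<1$. We may therefore fix $\cR$ so that every vertex has at least $(1/4+\varepsilon-\eta)|\cR|$ in-neighbors and at least as many out-neighbors in $\cR$. We call $\cR$ the \emph{reservoir}.

\begin{definition}
A set $W$ is a \emph{host} if, for some $W_0\in\{V,\cR\}$, we have $W\subseteq W_0$ and $|W_0\setminus W|\le2\eta|W_0|$. It is a \emph{wide host} if this holds with $\eta$ in place of $2\eta$. A set is \emph{large} if it has at least $n/M$ vertices.
\end{definition}

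Every host $W$ has at least $\eta^6n$ vertices, so any set of at least $\eta^2|W|$ vertices is large. Also, $k\lceil n/M\rceil\le\eta|\cR|$, so deleting at most $k\lceil n/M\rceil$ vertices from a wide host leaves a host.

\begin{lemma}\label{lem:host}
Let $W$ be a host. Every vertex of $D$ has at least $(1/4+q/2)|W|\ge q|W|$ in-neighbors in $W$, and the same holds for out-neighbors. Moreover, $d(S,T)\ge q$ for every partition of $W$ into nonempty sets $S$ and $T$.
\end{lemma}

\begin{proof}
The degree bounds hold because $1/4+\varepsilon-3\eta=1/4+q/2$ and $q\le1/2$. If $|S|\le|T|$, then summing outdegrees over $S$ gives
\[
\frac{e(S,T)}{|S|}\ge\Bigl(\frac14+\frac q2\Bigr)|W|-\frac{|S|}2
=q|T|+\Bigl(\frac12-q\Bigr)\Bigl(\frac{|W|}2-|S|\Bigr)\ge q|T|.
\]
If $|T|\le|S|$, we sum indegrees over $T$ instead.
\end{proof}

We next grow a family of sets across these dense cuts, in the spirit of the linking lemma of \cite{DMS}. It is essential that all densities stay close to $q$.

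\begin{lemma}[Routing lemma]\label{lem:route}
Let $W$ be a host, let $Y\subseteq W$ satisfy $|Y|\ge\eta^2|W|$, and let $A\subseteq V\setminus W$ be nonempty. Then there are disjoint large sets $Z_1,\ldots,Z_m\subseteq W$ with $m\le\eta^{-2}$ and $Z_m=Y$ such that $d(A,Z_1)\ge q-\eta$ and, for each $i<m$, every vertex of $Z_i$ has at least $(q-\eta)|Z_{i+1}|$ out-neighbors in $Z_{i+1}$.
\end{lemma}

\begin{proof}
Put $Y_1:=Y$. Given disjoint sets $Y_1,\ldots,Y_j\subseteq W$, let $T$ be their union and let $S:=W\setminus T$. Stop if $|S|<\eta|W|$. Otherwise $d(S,T)\ge q$ by Lemma~\ref{lem:host}, so $d(S,Y_i)\ge q$ for some $i\le j$. Let $Y_{j+1}$ consist of the vertices of $S$ with at least $(q-\eta)|Y_i|$ out-neighbors in $Y_i$, and call $Y_i$ its \emph{parent}. By \eqref{eq:avg}, $|Y_{j+1}|\ge\eta^2|W|$. So the process stops with at most $\eta^{-2}$ sets, all of them large.

At that point every vertex of $A$ has at least $(q-\eta)|W|$ out-neighbors in $T$. Hence $d(A,Y_j)\ge q-\eta$ for some $j$. Take $Z_1:=Y_j$, and pass repeatedly to the parent until $Y_1$ is reached.
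\end{proof}

\subsection{Extending a chain}

\begin{definition}
A \emph{chain} is a sequence $\cC=(X_1,\ldots,X_t;A)$ of disjoint sets such that each $X_i$ is a transitive $k$-set, $|A|=N$, and
\[
X_1\Rightarrow X_2\Rightarrow\cdots\Rightarrow X_t\Rightarrow A.
\]
The sets $X_i$ are its \emph{blocks}, and $A$ is its \emph{exit}. A set \emph{avoids} $\cC$ if it is disjoint from the blocks and the exit. An \emph{extension} of $\cC$ is a chain $(X_1,\ldots,X_t,X_{t+1},\ldots,X_{t'};A')$ with $X_{t+1}\subseteq A$. A block is an \emph{absorber} for a vertex $v$ if it lies in $N^-(v)$ and the next set of the chain lies in $N^+(v)$.
\end{definition}

The blocks of a chain form a $k$-path, and an absorber remains an absorber in every extension. The vertices of an old exit that are not placed in a block become available again.

\begin{lemma}\label{lem:one}
Let $\cC$ be a chain with exit $A$, and let $Z$ be a large set avoiding $\cC$ with $d(A,Z)\ge p+\eta$. Then $\cC$ has an extension with one new block and with exit contained in $Z$.
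\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:book} to $(A,Z)$ with $s=k$ and $a=p$. The resulting transitive $k$-set has at least $p^k|Z|\ge N$ common out-neighbors in $Z$, by \eqref{eq:key}.
\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $\cC$ be a chain with exit $A$. Let $W$ be a host and $Y$ a large set, disjoint from each other and both avoiding $\cC$. Suppose that $S\subseteq W$ satisfies $|S|\ge\eta|W|$ and $d(S,Y)\ge q-\eta$. Then $\cC$ has an extension whose last block lies in $S$ and whose exit lies in $Y$. Its new blocks lie in $A\cup W$ and contain at most $\eta^{-3}$ vertices in total.
\end{lemma}

\begin{proof}
Let $S'$ consist of the vertices of $S$ with at least $(q-2\eta)|Y|$ out-neighbors in $Y$. By \eqref{eq:avg}, $|S'|\ge\eta^2|W|$. Lemma~\ref{lem:route} gives sets $Z_1,\ldots,Z_m=S'$. Since $q-2\eta\ge p+\eta$, we can use Lemma~\ref{lem:one} to move the exit successively into $Z_1,\ldots,Z_m,Y$. The new blocks lie in $A,Z_1,\ldots,Z_m$, respectively, and they contain $k(m+1)\le\eta^{-3}$ vertices.
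\end{proof}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $\cC$ be a chain with exit $A$, let $W$ be a wide host avoiding $\cC$, and let $v\in V$. Then $\cC$ has an extension whose last block is an absorber for $v$ and whose exit lies in $W$. Its new blocks lie in $A\cup W$ and contain at most $\eta^{-3}$ vertices in total.
\end{lemma}

\begin{proof}
Put $S:=N^-(v)\cap W$ and $T:=N^+(v)\cap W$. By Lemma~\ref{lem:host}, both sets have at least $|W|/4$ vertices, and $d(S,W\setminus S)\ge q$. At most $\Delta$ vertices of $W$ lie outside $S\cup T$, so $d(S,T)\ge q-\Delta/|T|\ge q-\eta$. Let $Y$ consist of the $\lceil n/M\rceil$ vertices of $T$ with the most in-neighbors in $S$. Then $d(S,Y)\ge q-\eta$. Apply Lemma~\ref{lem:connect} to $S$, $Y$ and the host $W\setminus Y$.
\end{proof}

The set of uncovered vertices need not satisfy any semi-degree condition. To move through it we use a median order, as in \cite{Paths}.

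\begin{lemma}[Covering lemma]\label{lem:cover}
Let $\cC$ be a chain with exit $A$. Let $W$ be a host and $U$ a set of at least $\eta^{10}n$ vertices, disjoint from each other and both avoiding $\cC$. Then $\cC$ has an extension whose exit lies in $U$ and whose new blocks lie in $A\cup W\cup U$. These blocks contain at most $\eta^{-3}$ vertices of $W$ and at least $\eta^{-10}$ vertices of $U$.
\end{lemma}

\begin{proof}
Add arcs to $D[U]$ to obtain a tournament, and order its vertices so as to maximize the number of forward arcs. In this tournament, each vertex $u$ sends arcs to at least half of any interval that begins just after $u$. Otherwise we could improve the order by moving $u$ to the end of that interval.

Put $z:=\lceil n/M\rceil$ and $h:=\eta^{-11}+1$. By \eqref{eq:sizes}, $hz\le|U|$, so we can take consecutive intervals $I_1,\ldots,I_h$ of length $z$. For $i\le h-1/\eta$, let $J_i:=I_{i+1}\cup\cdots\cup I_{i+1/\eta}$. In $D$, every vertex of $I_i$ has at least
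\[
|J_i|/2-z-\Delta\ge(1/2-2\eta)|J_i|\ge(p+\eta)|J_i|
\]
out-neighbors in $J_i$. Hence, for every nonempty $A'\subseteq I_i$, there is $j$ with $i<j\le i+1/\eta$ and $d(A',I_j)\ge p+\eta$.

By Lemma~\ref{lem:host}, $d(W,I_1)\ge q$. So Lemma~\ref{lem:connect}, with $S=W$, moves the exit into $I_1$ using at most $\eta^{-3}$ vertices of $W$. By the preceding paragraph we can then apply Lemma~\ref{lem:one} a further $\eta^{-10}$ times, each time moving the exit to a later interval. Each of these steps adds a block inside $U$.
\end{proof}

\subsection{The closing lemma}

\begin{lemma}[Closing lemma]\label{lem:close}
Let $W$ be a wide host, and let $A,A^*\subseteq V\setminus W$ be disjoint sets of size $N$. Then $D[A\cup W\cup A^*]$ contains a $k$-path whose first $k$ vertices lie in $A$ and whose last $k$ vertices lie in $A^*$.
\end{lemma}

\begin{proof}
We find a sequence of sets $Z_0,\ldots,Z_m$ from $A$ to $A^*$ and take $k$ vertices from each. The vertices taken from $Z_i$ form a left part $L_i$ of size $b_i:=\min\{i,k\}$, followed by a right part $R_i$ of size $k-b_i$. We choose all left parts from right to left, and then all right parts from left to right.

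\medskip
\noindent\textbf{Step 1: Choosing the sets.}
Put $Z_0:=A$. For $i=1,\ldots,k+1$ in turn, let $W_i:=W\setminus(Z_1\cup\cdots\cup Z_{i-1})$. The sets removed will have size $\lceil n/M\rceil$, so $W_i$ is a host and $d(Z_{i-1},W_i)\ge q$. By the reverse of \eqref{eq:avg}, at least $\eta|W_i|$ vertices of $W_i$ have at least $(q-\eta)|Z_{i-1}|$ in-neighbors in $Z_{i-1}$. Let $Z_i$ consist of $\lceil n/M\rceil$ of these vertices if $i\le k$, and of all of them if $i=k+1$.

Now apply the reverse of Lemma~\ref{lem:route} to $W_{k+1}$, $Z_{k+1}$ and $A^*$. Altogether we obtain disjoint sets $Z_0=A,Z_1,\ldots,Z_m=A^*$ with $m\ge k+2$ and the following properties. For $1\le i<m$, the set $Z_i\subseteq W$ is large, and each of its vertices has at least $(q-\eta)|Z_{i-1}|$ in-neighbors in $Z_{i-1}$. Furthermore, $d(Z_{m-1},Z_m)\ge q-\eta$.

\medskip
\noindent\textbf{Step 2: Choosing the left parts.}
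Put $Z_m':=Z_m$. For $i=m,m-1,\ldots,1$ in turn, suppose that $Z_i'\subseteq Z_i$ has been defined and that $|Z_i'|\ge2^kM^2\Delta$. By Step~1, $d(Z_{i-1},Z_i')\ge q-\eta$. Apply the reverse of Lemma~\ref{lem:book} to $(Z_i',Z_{i-1})$ with $s=b_i$ and $a=q-2\eta\ge p$. We obtain a transitive $b_i$-set $L_i\subseteq Z_i'$ and sets $Z_i''\subseteq Z_i'\setminus L_i$ and $B_{i-1}\subseteq Z_{i-1}$ such that $B_{i-1}\Rightarrow L_i\Rightarrow Z_i''$ and
\[
|Z_i''|\ge2^{-b_i}|Z_i'|/M,\qquad
|B_{i-1}|\ge p^{b_i}|Z_{i-1}|,\qquad
d(B_{i-1},Z_i'')\ge q-2\eta.
\]
Let $Z_{i-1}'$ consist of the vertices of $B_{i-1}$ with at least $(q-3\eta)|Z_i''|=(p+\eta)|Z_i''|$ out-neighbors in $Z_i''$. By \eqref{eq:avg},
\begin{equation}\label{eq:left}
|Z_{i-1}'|\ge\eta p^{b_i}|Z_{i-1}|.
\end{equation}
For $i\ge2$, this is at least $\eta p^kn/M\ge2^kM^2\Delta$ by \eqref{eq:key}, so the process continues. For $i=1$, it gives $|Z_0'|\ge\eta pN\ge2^kM^2\Delta$.

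\medskip
\noindent\textbf{Step 3: Choosing the right parts.}
Put $Y_0:=Z_0'$. For $i=0,\ldots,k-1$ in turn, suppose that $Y_i\subseteq Z_i'$ has been defined and that $|Y_i|\ge2^{k-i}M^2\Delta$. By the definition of $Z_i'$, we have $d(Y_i,Z_{i+1}'')\ge p+\eta$. Lemma~\ref{lem:book}, with $s=k-i$ and $a=p$, gives a transitive $(k-i)$-set $R_i\subseteq Y_i$ and a set $Y_{i+1}\subseteq Z_{i+1}''$ with $R_i\Rightarrow Y_{i+1}$ and $|Y_{i+1}|\ge p^{k-i}|Z_{i+1}''|$. If $i\le k-2$, then $b_{i+1}=i+1$ and $b_{i+2}=i+2$. So \eqref{eq:left} and \eqref{eq:key} give
\[
|Y_{i+1}|\ge p^{k-i}\cdot\frac{2^{-i-1}}M\cdot\eta p^{i+2}\cdot\frac nM
=\frac{\eta p^{k+2}n}{2^{i+1}M^2}\ge2^{k-i-1}M^2\Delta,
\]
and the process continues.

\medskip

Set $L_0:=\emptyset$, and $R_i:=\emptyset$ for $k\le i\le m$. We claim that $L_0R_0L_1R_1\cdots L_mR_m$ is a $k$-path. Since $L_i\Rightarrow R_i$, each segment $L_iR_i$ is a transitive $k$-set in its transitive order. Vertices at distance at most $k$ lie in the same segment or in consecutive segments. For $i<m$, Step~2 gives $L_i\cup R_i\Rightarrow L_{i+1}$, and Step~3 gives $R_i\Rightarrow R_{i+1}$. No arc is required from $L_i$ to $R_{i+1}$, because these sets are separated by $(k-b_i)+b_{i+1}\ge k$ vertices. This proves the claim. The first segment lies in $A$ and the last lies in $A^*$.
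\end{proof}

\section{Completion of the proof of Theorem \ref{thm:general}}\label{sec:completion}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:general}}]
Every vertex has at least $q|\cR|$ in-neighbors in $\cR$. Apply the reverse of Lemma~\ref{lem:book} to $(V\setminus\cR,\cR)$ with $s=k$ and $a=p$. By \eqref{eq:sizes} and \eqref{eq:key}, we have $2^{-k}|V\setminus\cR|/M\ge N$ and $p^k|\cR|\ge N$. So we obtain a chain $(X_1;A)$ in $V\setminus\cR$ and an $N$-set $A^*\subseteq\cR$ with $A^*\Rightarrow X_1$. We extend this chain in three stages, keeping $A^*$ unused. Throughout, $F$ denotes the union of the current blocks and the current exit.

\medskip
\noindent\textbf{Stage 1: Absorbers for the reservoir.}
For each $v\in\cR$ in turn, apply Lemma~\ref{lem:absorb} with $W=V\setminus(\cR\cup F)$. This set is always a wide host, since
\[
|\cR\cup F|\le|\cR|+k+\eta^{-3}|\cR|+N\le\eta n.
\]
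At the end of this stage $F$ is still disjoint from $\cR$.

\medskip
\noindent\textbf{Stage 2: Covering almost all vertices.}
As long as $U:=V\setminus(\cR\cup F)$ has at least $\eta^{10}n$ vertices, apply Lemma~\ref{lem:cover} to $U$ and $W=\cR\setminus(A^*\cup F)$. Each application adds at least $\eta^{-10}$ vertices to the blocks, so there are at most $\eta^{10}n$ applications. Let $U^*$ be the set of vertices outside $\cR$ that lie in no block at the end of this stage. Then $|U^*|\le\eta^{10}n+N\le2\eta^{10}n$.

\medskip
\noindent\textbf{Stage 3: Absorbers for the remaining vertices.}
For each $v\in U^*$ in turn, apply Lemma~\ref{lem:absorb} with $W=\cR\setminus(A^*\cup F)$.

\medskip

Stages 2 and 3 involve at most $3\eta^{10}n$ applications in total, and each places at most $\eta^{-3}$ vertices of $\cR$ in blocks. Thus at all times
\[
|\cR\cap(A^*\cup F)|\le3\eta^7n+2N\le\eta|\cR|.
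\]
So $\cR\setminus(A^*\cup F)$ is always a wide host, which justifies these applications.

Let $(X_1,\ldots,X_t;A')$ be the final chain. Apply Lemma~\ref{lem:close} to $A'$, $A^*$ and $\cR\setminus(A^*\cup F)$, and let $P$ be the resulting $k$-path. Since $X_t\Rightarrow A'$ and $A^*\Rightarrow X_1$, the cyclic sequence $X_1\cdots X_tP$ is a $k$-cycle.

Every vertex $v$ outside this cycle belongs to $\cR\cup U^*$. It was therefore given an absorber, and distinct vertices were given distinct absorbers. The absorber of $v$ lies in $N^-(v)$, and the next $k$ vertices of the cycle lie in $N^+(v)$. Insert each such $v$ immediately after its absorber. Any two inserted vertices are separated by at least $k$ old vertices, and no distance between old vertices decreases. The result is the $k$th power of a Hamilton cycle.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $\varepsilon:=1/4-1/(8k)$. Then $\varepsilon^k\ge4^{-k}/2$ and $\ln(k/\varepsilon)\le4\ln k$. Since $\delta(D)\ge2\delta^0(D)$, both hypotheses of Theorem~\ref{thm:general} hold if the constant in Theorem~\ref{thm:main} is sufficiently large.
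\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:regular}}]
A regular tournament has $\delta^0=(1/2-1/(2n))n$. So Theorem~\ref{thm:main} applies whenever $2n\ge4^ke^{Ck^{3/4}\ln^2k}$, which gives the lower bound. The upper bound follows from Lemma~\ref{lem:nowalk} with $t=n$.
\end{proof}

\section{Remarks}\label{sec:remarks}

The factor $4^k$ in Theorem~\ref{thm:main} has a simple source. The last vertex chosen in a block is joined to the rest of that block and to the whole preceding block, so it satisfies about $2k$ constraints. In a $k$-path built from left to right, each vertex has only $k$ constraints. To exploit this, one would have to maintain the densities among three or more mutually constrained sets. The symmetry used in \eqref{eq:sym} is then lost, since it requires two vertices of each triangle to come from the same set. We nevertheless expect Proposition~\ref{prop:lower} to give the correct exponent.

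\begin{question}
Is $\gamma_k=2^{-k+o(k)}$?
\end{question}

At the other end of the range, Wang, Wei and Yan \cite{WWY} ask whether minimum semi-degree $\lceil5n/11\rceil$ forces the square of a Hamilton cycle in a large oriented graph. This would give $\gamma_2=1/22$, and it remains open.

\end{document}
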